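\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TE}{\mathcal{T}_{\E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lieb--Thirring Inequalities via Schur Triangularization]
{Lieb--Thirring Inequalities for Complex Finite Gap Jacobi Matrices via Schur Triangularization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Lieb--Thirring inequalities of Christiansen and
Zinchenko for complex perturbations of finite gap Jacobi matrices, for all
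$p\geq1$ and in a stronger form. Perturbation determinants and estimates on the
zeros of analytic functions are replaced by Schur triangularization of a
$2\times2$ block operator.
\end{abstract}

\maketitle

\section{Introduction}

Three bounded complex sequences $\{a_n,b_n,c_n\}_{n\in\Z}$ define a Jacobi
operator on $\ell^2(\Z)$ by
\begin{equation}
(Ju)(n)=a_{n-1}u(n-1)+b_nu(n)+c_nu(n+1).
\end{equation}
We study the discrete spectrum $\sigma_d(J)$ when $J=J'+\delta J$, where
$\delta J$ is compact with parameters $\{\delta a_n,\delta b_n,\delta c_n\}$ and
$J'$ lies in the isospectral torus $\TE$ of a finite gap set $\E$. The aim is to
prove the Lieb--Thirring inequalities for such operators by elementary Hilbert
space arguments. Eigenvalues are always counted with algebraic multiplicity, and
$\partial\E$ denotes the set of band edges.

We begin with the earlier results. For selfadjoint perturbations, the model
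estimate is
\begin{equation}\label{LT-SA}
\sum_{z\in\sigma_d(J)}\dist(z,\E)^{p-\frac12}
\leq L_{p,\E}\sum_{n\in\Z}\bigl(|\delta a_n|^p+|\delta b_n|^p\bigr),\quad p\geq1.
\end{equation}
It is due to Hundertmark and Simon \cite{HS02} for the free Jacobi matrix, where
$\E=[-2,2]$. On a general finite gap torus, it was proved by Frank and Simon
\cite{FS11} for $p=1$ and by Christiansen and Zinchenko \cite{CZ17a} for $p>1$.

Complex perturbations have been treated in two ways. The first is operator
theoretic. For the free matrix and $p\geq3/2$, a reduction to \eqref{LT-SA} in
the spirit of \cite{FLLS06} gives the bounds of \cite{GK07} and
\cite[Theorem~2]{HK11}, recently sharpened by B\"ogli and Petpradittha
\cite{BP25}. Hansmann estimated the sum of the $p$th powers of the distances from
the eigenvalues to the convex hull of $\E$ for $p\geq1$ \cite{Ha11}, and to $\E$
itself for $p>1$ \cite{Ha13}. These last two bounds do not have the gain of one
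half in the exponent that \eqref{LT-SA} shows at the band edges.

The second way is to view the eigenvalues as zeros of a perturbation determinant
and apply the Blaschke-type theorem of Borichev, Golinskii, and Kupin
\cite{BGK09}. This was carried out for the free matrix in \cite{BGK09,HK11} and
for finite gap sets in \cite{GK12,CZ17b}. The main theorem of Christiansen and
Zinchenko \cite{CZ17b} states that, for $p\geq1$ and $\eps>0$,
\begin{equation}\label{CZ}
\sum_{z\in\sigma_d(J)}
\frac{\dist(z,\E)^{p+\eps}(1+|z|)^{\frac{1-3\eps}{2}}}{\dist(z,\partial\E)^{\frac12}}
\leq L_{\eps,p,\E}\sum_{n\in\Z}\bigl(|\delta a_n|^p+|\delta b_n|^p+|\delta c_n|^p\bigr).
\end{equation}
Its proof combines complex interpolation in Schatten classes, regularized
determinants, the theorem of \cite{BGK09} as extended in \cite{HK11}, and the
transfer of that theorem to the complement of $\E$ in \cite{GK12}.

Here we prove \eqref{CZ} with none of these tools. The argument gives somewhat
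more: {\it If $p\geq1$ and $\eps>0$, then
\begin{equation}\label{Main}
\sum_{z\in\sigma_d(J)}\dist(z,\E)^{p}
\left(\frac{1+|z|}{\dist(z,\partial\E)}\right)^{\frac12-\eps}
\leq L_{\eps,p,\E}\sum_{n\in\Z}\bigl(|\delta a_n|^p+|\delta b_n|^p+|\delta c_n|^p\bigr),
\end{equation}
with a constant that depends only on $\eps$, $p$, and $\E$.} In \eqref{Main}, the
loss of $\eps$ occurs only at the band edges, and not along the bands or at
infinity. Some loss is necessary, as B\"ogli and \v{S}tampach \cite{BS21} showed
that $\eps=0$ fails already for the free matrix.

The idea is to pick two points $\lambda<\mu$ in a gap and pass from $J$ to
\begin{equation}\label{Block}
A=\begin{pmatrix}0&J-\lambda\\ \mu-J&0\end{pmatrix}.
\end{equation}
An eigenvalue $z$ of $J$ yields the eigenvalues $\pm\sqrt{(z-\lambda)(\mu-z)}$ of
$A$. Because $\lambda$ and $\mu$ lie in the same gap, the unperturbed part of $A$
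is similar to a skew-adjoint operator. The real parts of these square roots are
therefore controlled by diagonal entries of the perturbation in a Schur basis.
The square root itself supplies the gain of one half.

The closest predecessor of this argument is Hansmann's Schur basis proof in
\cite{Ha11}, which adapts one of Bouldin \cite{Bo80}. The block operator and the
similarity are modeled on the first order form of the Klein--Gordon equation
(see, e.g., \cite{LNT08}). We have not found them used for eigenvalue sums
before. From \cite{HK11,CZ17b} we keep the diagonal majorant of $\delta J$, and
from \cite{CZ17b} the use of the diagonal spectral measures of $J'$. The final
averaging over a parameter is a familiar device, used for complex perturbations
in \cite{DHK09,Ha11}. Beyond basic operator theory, the only result we quote is
the classical formula \eqref{Density} for the spectral measures of $J'\in\TE$.

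\section{Numerical Range Estimates}

This section contains the two estimates on which the main result,
Theorem~\ref{LT-Thm}, rests. Square roots are taken with nonnegative real part,
and $\{\delta_n\}$ is the standard basis of $\ell^2(\Z)$. Set
\begin{equation}
D_n=|\delta a_{n-1}|+|\delta a_n|+|\delta b_n|+|\delta c_{n-1}|+|\delta c_n|.
\end{equation}
The moduli of the entries in the $n$th row of $\delta J$ add up to at most $D_n$,
and so do those in the $n$th column. Since $2|xy|\leq|x|^2+|y|^2$, this gives
\begin{equation}\label{Majorant}
2|\langle u,\delta J\,v\rangle|\leq\sum_{n}D_n\bigl(|u(n)|^2+|v(n)|^2\bigr),
\quad u,v\in\ell^2(\Z).
\end{equation}

Part (a) of our first theorem is Hansmann's bound \cite{Ha11}, whose short proof
we include. Part (b) is the key step.

\begin{theorem}\label{NR-Thm}
Let $J'$ be a bounded selfadjoint operator on $\ell^2(\Z)$, let $d\rho_n$ be its
spectral measure for the vector $\delta_n$, and let $J=J'+\delta J$ with
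$\delta J$ bounded and tridiagonal. Let $p\geq1$.

{\rm(a)} If $I$ is the convex hull of $\sigma(J')$, then
\begin{equation}\label{NR-a}
\sum_{z\in\sigma_d(J)}\dist(z,I)^p\leq\sum_nD_n^p.
\end{equation}

{\rm(b)} Suppose $\lambda<\mu$ and $[\lambda,\mu]\cap\sigma(J')=\emptyset$, and put
\begin{equation}
w(t)=\sqrt{\frac{t-\lambda}{t-\mu}}+\sqrt{\frac{t-\mu}{t-\lambda}},
\quad t\in\sigma(J').
\end{equation}
Then
\begin{equation}\label{NR-b}
\sum_{z\in\sigma_d(J)}\Bigl(2\Re\sqrt{(z-\lambda)(\mu-z)}\Bigr)^p
\leq\Bigl(\,\max_{\sigma(J')}w\Bigr)^{p-1}\sum_nD_n^p\int w\,d\rho_n.
\end{equation}
\end{theorem}

\begin{proof}
It suffices to treat finitely many eigenvalues. List them with multiplicity as
$z_1,\dots,z_m$, and let $Y$ be the sum of their generalized eigenspaces. By
Schur's theorem, $Y$ has an orthonormal basis $y_1,\dots,y_m$ in which $J|_Y$ is
upper triangular with diagonal $z_1,\dots,z_m$. In both parts we use H\"older's
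inequality in the form
\begin{equation}\label{Holder}
\Bigl(\sum_nD_nr(n)\Bigr)^p\leq\Bigl(\sum_nr(n)\Bigr)^{p-1}\sum_nD_n^p\,r(n),
\quad r(n)\geq0.
\end{equation}

(a) We have $z_j=\langle y_j,Jy_j\rangle$ and $\langle y_j,J'y_j\rangle\in I$.
Hence, by \eqref{Majorant} and \eqref{Holder},
\[
\dist(z_j,I)^p\leq|\langle y_j,\delta J\,y_j\rangle|^p\leq\sum_nD_n^p\,|y_j(n)|^2.
\]
Now sum over $j$ and use Bessel's inequality $\sum_j|y_j(n)|^2\leq1$.

(b) The operator $A$ in \eqref{Block} leaves $Y\oplus Y$ invariant. In the basis
$(y_1,0)$, $(0,y_1),\dots,(y_m,0)$, $(0,y_m)$, its restriction is block upper
triangular with diagonal blocks
\[
\begin{pmatrix}0&z_j-\lambda\\ \mu-z_j&0\end{pmatrix},\quad j=1,\dots,m.
\]
So the eigenvalues $\zeta_1,\dots,\zeta_{2m}$ of this restriction are the numbers
$\pm\sqrt{(z_j-\lambda)(\mu-z_j)}$.

The function $(t-\lambda)/(t-\mu)$ is continuous and strictly positive on
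$\sigma(J')$. Thus
\[
S=\bigl[(J'-\lambda)(J'-\mu)^{-1}\bigr]^{1/4}
\]
is bounded, positive, and boundedly invertible, and it commutes with $J'$.
Moreover, $S^2+S^{-2}=w(J')$, and
\[
K=S^{-1}(J'-\lambda)S^{-1}=S(J'-\mu)S
\]
is selfadjoint. With $U=\diag(S^{-1},S)$, we obtain
\begin{equation}\label{Similar}
UAU^{-1}=\begin{pmatrix}0&K\\-K&0\end{pmatrix}
+\begin{pmatrix}0&S^{-1}\delta J\,S^{-1}\\-S\,\delta J\,S&0\end{pmatrix}.
\end{equation}

Apply Schur's theorem to $UAU^{-1}$ on its invariant subspace $U(Y\oplus Y)$.
This gives orthonormal vectors $\psi_k=(u_k,v_k)$, $k=1,\dots,2m$, with
$\zeta_k=\langle\psi_k,UAU^{-1}\psi_k\rangle$. The first matrix on the right of
\eqref{Similar} is skew-adjoint and does not contribute to $\Re\zeta_k$.
Therefore, by \eqref{Majorant},
\begin{equation}\label{RealPart}
2|\Re\zeta_k|
\leq2\bigl|\langle S^{-1}u_k,\delta J\,S^{-1}v_k\rangle\bigr|
+2\bigl|\langle Sv_k,\delta J\,Su_k\rangle\bigr|
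\leq\sum_nD_nr_k(n),
\end{equation}
where
\[
r_k(n)=|(Su_k)(n)|^2+|(S^{-1}u_k)(n)|^2+|(Sv_k)(n)|^2+|(S^{-1}v_k)(n)|^2.
\]
Summing $r_k(n)$ over $n$ gives
\[
\sum_nr_k(n)=\langle u_k,w(J')u_k\rangle+\langle v_k,w(J')v_k\rangle
\leq\max_{\sigma(J')}w.
\]
To sum over $k$, apply Bessel's inequality for the family $\{\psi_k\}$ to the
four vectors $(S^{\pm1}\delta_n,0)$ and $(0,S^{\pm1}\delta_n)$. This gives
\[
\sum_kr_k(n)\leq2\|S\delta_n\|^2+2\|S^{-1}\delta_n\|^2=2\int w\,d\rho_n.
\]
By \eqref{RealPart} and \eqref{Holder}, it follows that
\[
\sum_{k=1}^{2m}\bigl(2|\Re\zeta_k|\bigr)^p
\leq2\Bigl(\,\max_{\sigma(J')}w\Bigr)^{p-1}\sum_nD_n^p\int w\,d\rho_n.
\]
Each $z_j$ accounts for two equal terms on the left, so \eqref{NR-b} follows.
\end{proof}

From now on, $\E$ is a finite gap set,
\[
\E=\bigcup_{j=1}^N[\alpha_j,\beta_j],\quad
\alpha_1<\beta_1<\dots<\alpha_N<\beta_N,\qquad
\partial\E=\{\alpha_j,\beta_j\}_{j=1}^N.
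\]
The torus $\TE$ consists of the Jacobi matrices $J'$ with $a_n=c_n>0$, real
$b_n$, and $\sigma(J')=\E$ that are reflectionless. This means that for every
$n$, the boundary values of $\langle\delta_n,(J'-z)^{-1}\delta_n\rangle$ are
purely imaginary almost everywhere on $\E$. For such $J'$, the exponential
Herglotz representation and Stieltjes inversion give the classical formula
\begin{equation}\label{Density}
d\rho_n(t)=\frac1\pi\,
\frac{\prod_{j=1}^{N-1}|t-\gamma_{j,n}|}{\prod_{e\in\partial\E}|t-e|^{1/2}}\,
\chi_\E(t)\,dt
\end{equation}
with some $\gamma_{j,n}\in[\beta_j,\alpha_{j+1}]$; see \cite{SY97} or
\cite[Chapter~8]{Te00}. We need only the following consequence.

\begin{theorem}\label{Refl-Thm}
There is a constant $C_\E$ such that for all $J'\in\TE$, $n\in\Z$, and $s>0$,
\begin{equation}\label{Refl}
\int_\E\frac{d\rho_n(t)}{\sqrt{\dist(t,\partial\E)+s}}\leq C_\E\bigl(1+|\log s|\bigr).
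\end{equation}
\end{theorem}

\begin{proof}
For $t\in\E$, the numerator in \eqref{Density} is at most
$(\beta_N-\alpha_1)^{N-1}$. Apart from one edge nearest to $t$, every edge $e$
has $|t-e|$ at least half the smallest spacing in $\partial\E$. So the density of
$d\rho_n$ is at most $C\dist(t,\partial\E)^{-1/2}$, with $C$ depending only on
$\E$. Each half of a band of length $2h$ thus contributes to \eqref{Refl} at most
\[
C\int_0^h\frac{dx}{\sqrt{x(x+s)}}\leq C\bigl(2+|\log(h/s)|\bigr),
\]
as one sees by splitting the integral at $x=s$.
\end{proof}

\section{Lieb--Thirring Bounds}

To use \eqref{NR-b}, we need a lower bound for the square root on its left-hand
side. In the next statement, $0$ plays the role of a band edge with the gap
$(0,4\ell)$ to its right.

\begin{theorem}\label{Root-Thm}
If $\ell>0$, $\Re z\leq2\ell$, and $0<s\leq|z|/2$, then
\begin{equation}\label{Root}
\Re\sqrt{(z-s)(3\ell-z)}\geq
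\frac1{16}\dist\bigl(z,(-\infty,0]\bigr)\Bigl(1+\frac{\ell}{|z|}\Bigr)^{\frac12}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\sqrt{z-s}=x_1+iy_1$ and $\sqrt{3\ell-z}=x_2+iy_2$. Since
$\Re(3\ell-z)\geq\ell$, we have $\ell+|z|\leq4\ell+|3\ell-z|\leq5|3\ell-z|$ and
\[
x_2^2\geq\tfrac12|3\ell-z|\geq\tfrac1{10}(\ell+|z|).
\]
From $2x_1y_1=\Im z=-2x_2y_2$, with $x_1\geq0$ and $x_2>0$, we get
$y_1y_2\leq0$. Hence the left-hand side of \eqref{Root} equals
$x_1x_2-y_1y_2\geq x_1x_2$. To bound $x_1$, note that
\[
\tfrac12\dist\bigl(z,(-\infty,0]\bigr)\leq\dist\bigl(z,(-\infty,s]\bigr).
\]
Indeed, the two distances agree if $\Re z\leq0$. Otherwise the first is $|z|$ and
the second is at least $|z|-s$. On the other hand,
\[
\dist\bigl(z,(-\infty,s]\bigr)\leq|z-s+y_1^2|=x_1|x_1+2iy_1|
\leq2x_1\sqrt{|z-s|}\leq x_1\sqrt{6|z|}.
\]
Thus $x_1\geq\dist(z,(-\infty,0])/\sqrt{24|z|}$, and \eqref{Root} follows since
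$\sqrt{240}<16$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{LT-Thm}
Let $\E$ be a finite gap set, let $J'\in\TE$, and let $J=J'+\delta J$ be a Jacobi
matrix with $\delta J$ compact. Then \eqref{Main} and \eqref{CZ} hold for all
$p\geq1$ and $\eps>0$, with a constant $L_{\eps,p,\E}$ independent of $J$ and $J'$.
\end{theorem}

\begin{proof}
Write $d(z)=\dist(z,\E)$ and $\eta(z)=\dist(z,\partial\E)$. Below, $C$ and $c$
denote positive constants that depend only on $\eps$, $p$, and $\E$. By Weyl's
theorem, $\E\subset\sigma(J)$, so no discrete eigenvalue lies in $\E$.

Since $d(z)\leq\eta(z)$ and $(1+|z|)^{-3\eps/2}\leq(1+|z|)^{-\eps}$, the inequality
\eqref{Main} implies \eqref{CZ} term by term. Next,
$c\leq(1+|z|)/(1+\eta(z))\leq C$, and $\sum_nD_n^p$ is at most $2\cdot5^{p-1}$
times the sum on the right of \eqref{Main}. It therefore suffices to show that
\begin{equation}\label{Goal}
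\sum_{z\in\sigma_d(J)}d(z)^p\Bigl(1+\frac1{\eta(z)}\Bigr)^{\frac12-\eps}
\leq C\sum_nD_n^p.
\end{equation}

There are only $2N$ edges, so we may fix an edge $e$ and restrict the sum to the
eigenvalues with $\eta(z)=|z-e|$. Applying a map $t\mapsto\pm(t-e)$ to $J$, $J'$,
and $\E$ affects neither \eqref{Goal} nor \eqref{Refl}. We may thus assume that
$e=0$ is the right endpoint of a band. The eigenvalues under consideration then
satisfy
\begin{equation}\label{Cell}
\eta(z)=|z|,\qquad d(z)\leq\dist\bigl(z,(-\infty,0]\bigr).
\end{equation}
For the inequality, observe that if $\Re z\leq0$, then $\Re z$ lies in that band
and both sides equal $|\Im z|$. If $\Re z>0$, the right-hand side is $|z|$.

Let $4\ell$ be the length of the gap to the right of $0$, and take $\ell=1$ if
$0=\max\E$. Since $0$ is an edge nearest to $z$, we can have $\Re z>2\ell$ only
in the latter case. For such $z$ we have $\eta(z)>2$ and $d(z)=\dist(z,I)$, so
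their contribution to \eqref{Goal} is covered by \eqref{NR-a}. Let $Z$ consist of
the remaining eigenvalues, those with $\Re z\leq2\ell$.

For $0<s<\ell$, apply Theorem~\ref{NR-Thm}(b) with $\lambda=s$ and $\mu=3\ell$.
Every $t\in\E$ satisfies $t\leq0$ or $t\geq4\ell$, and hence $|t-3\ell|\geq\ell$
and $|t-s|\geq\frac12(|t|+s)$. As $\E$ is bounded and $|t|\geq\eta(t)$,
\[
w(t)=\frac{|t-s|+|t-3\ell|}{\sqrt{|t-s|\,|t-3\ell|}}\leq\frac{C}{\sqrt{\eta(t)+s}},
\quad t\in\E.
\]
So $\max_\E w\leq Cs^{-1/2}$, and $\int w\,d\rho_n\leq C(1+|\log s|)$ by
Theorem~\ref{Refl-Thm}. Inserting these bounds on the right of \eqref{NR-b}, and
\eqref{Root} and \eqref{Cell} on the left, we obtain
\begin{equation}\label{Scale}
\sum_{z\in Z,\;|z|\geq2s}d(z)^p\Bigl(1+\frac1{|z|}\Bigr)^{\frac p2}
\leq C\,s^{\frac{1-p}{2}}\bigl(1+|\log s|\bigr)\sum_nD_n^p.
\end{equation}

Finally, put $q=\frac{p-1}{2}+\eps>0$, multiply \eqref{Scale} by $s^{q-1}$, and
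integrate over $0<s<\ell$. On the right we get the finite integral
$\int_0^\ell s^{\eps-1}(1+|\log s|)\,ds$. On the left, the term of each $z\in Z$
acquires the factor
\[
\frac1q\min\Bigl\{\ell,\frac{|z|}{2}\Bigr\}^q\geq c\,\Bigl(1+\frac1{|z|}\Bigr)^{-q}.
\]
Since $\frac p2-q=\frac12-\eps$, this bounds the contribution of $Z$ to
\eqref{Goal} and completes the proof.
\end{proof}

\end{document}
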